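\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\em Proof}.\,\,}{\hspace*{\fill}$\square$\medskip}
\def\R{{\mathbb R}}
\def\e{\epsilon}
\def\K{{\mathcal K}}
\def\h{{\mathbf h}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Heat flow from curvilinear polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded open set $D\subset\R^m$ with piecewise smooth boundary starts at temperature $1$. Some of its faces are held at temperature $0$, and heat escapes freely through the others. We prove that the heat content of $D$ has a complete asymptotic series in powers of $t^{1/2}$, without logarithms, and that the series terminates if the faces are flat. We compute three coefficients in general, and the fourth if there are no corners of codimension three and the faces meet in pairs. For polygons we bound the exponentially small remainder with an optimal exponent, power of $t$ and constant.

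\medskip\noindent
{\it AMS} 2020 {\it subject classifications.} 35K05, 35K20.
\end{abstract}

\section{Introduction}\label{sec1}
Consider a bounded open set $D\subset\R^m$, $m\ge2$, and a closed set $\partial D_-\subset\partial D$, and put $\partial D_+=\partial D-\partial D_-$. Give $D$ initial temperature $1$ and its complement initial temperature $0$. Hold the Dirichlet part $\partial D_-$ at temperature $0$, and impose no condition on the open part $\partial D_+$. In terms of the Dirichlet heat kernel of $\R^m-\partial D_-$, the temperature and the heat content are
\[
u(x;t)=\int_Ddy\,p_{\R^m-\partial D_-}(x,y;t),\qquad G(t)=\int_Ddx\,u(x;t).
\]

Van den Berg, Gilkey and Gittins \cite[Theorem 1]{BGG} proved that if $D\subset\R^2$ is a polygon with exactly two edges at each vertex $v$, then for some $g_D>0$
\begin{equation}\label{old}
G(t)=|D|-\pi^{-1/2}\big(2|\partial D_-|+|\partial D_+|\big)t^{1/2}+\sum_vw(v)\,t+O(e^{-g_D/t}),\quad t\downarrow0.
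\end{equation}
Here $|\partial D_\pm|$ denotes length, and later surface measure. At a vertex with interior angle $\alpha$ and two, zero or one Dirichlet edges, $w(v)$ equals respectively
\begin{gather*}
c(\alpha)=\int_0^\infty d\theta\,\frac{4\sinh((\pi-\alpha)\theta)}{\sinh(\pi\theta)\cosh(\alpha\theta)},\qquad
b(\alpha)=\frac1\pi+\Big(1-\frac\alpha\pi\Big)\cot\alpha\quad(b(\pi)=0),\\
a(\alpha)=-\frac34+\int_0^\infty d\theta\,\frac{4\sinh^2((\pi-\frac\alpha2)\theta)-\sinh^2((\pi-\alpha)\theta)}{4\sinh^2(\pi\theta/2)\cosh(\pi\theta)}.
\end{gather*}
The cases $\partial D_+=\emptyset$ and $\partial D_-=\emptyset$, with more general vertices, go back to \cite{BS} and \cite{BGit}. Reflecting edges were treated later in \cite{FG}, and inverse problems in \cite{EGW}.

For a smooth boundary of a single type, complete asymptotic series are due to van den Berg and Gilkey \cite{BG94,BG15}; the Dirichlet--Neumann problem is studied in \cite{BGKK}. For a smooth boundary with both a Dirichlet and an open part, a three-term formula is put forward in \cite[Section 1]{BGG} on the assumption that a series exists, and the coefficient of $t^{3/2}$ is left open. We settle both points as part of an extension of \eqref{old} to all dimensions, curved faces and arbitrary vertices.

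We call $(D,\partial D_-)$ a {\it polyhedron} if both sets are unions of relatively open simplices of a locally finite Euclidean triangulation of $\R^m$. We call it a {\it curvilinear polyhedron} if, near each point of $\partial D$, it is the image of part of a polyhedron under a bi-Lipschitz chart which agrees with a $C^\infty$ map on each closed simplex.

\begin{theorem}\label{the1}
For every curvilinear polyhedron there are real numbers $\beta_0,\beta_1,\dots$ such that, for every $N$,
\begin{equation}\label{series}
G(t)=\sum_{k=0}^{N}\beta_kt^{k/2}+O(t^{(N+1)/2}),\quad t\downarrow0.
\end{equation}
For a polyhedron, $G(t)=\sum_{k=0}^m\beta_kt^{k/2}+O(e^{-g/t})$ for some $g>0$.
\end{theorem}

To describe the coefficients, let $\Sigma$ be the set of points of $\partial D$ near which $\partial D$ is not a smooth hypersurface of a single type. The components of $\partial D-\Sigma$ are the {\it faces}. A Dirichlet face with $D$ on both sides is counted once for each side. An open face with $D$ on both sides has no effect on $G$ and is ignored. Let $\nu$ be the inward unit normal, and $L_{ab}$ the second fundamental form, positive for a ball. The indices $a,b$ are summed when repeated. Put $\lambda=1$ on Dirichlet faces and $\lambda=\frac12$ on open faces.

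Near almost every point of $\Sigma$, for $(m-2)$-dimensional measure, $\Sigma$ is a smooth {\it ridge} along which finitely many faces $S_i$ meet in distinct directions. In the normal plane, $D$ is tangent to a union $W$ of sectors. These are bounded by rays with unit directions $e_i$ and inward normals $\nu_i$. For $\theta>0$ let $\Psi(\theta,\phi)$ be the solution on the unit circle of
\begin{equation}\label{ode}
-\partial_\phi^2\Psi+\theta^2\Psi=\theta^2\one_W\ \text{ off the Dirichlet rays},\qquad\Psi=0\ \text{ on the Dirichlet rays}.
\end{equation}
Let $\psi_i'(\theta)$ be its angular derivative at the $i$-th ray, taken into $W$, and put
\begin{equation}\label{w}
w=\sum_i\int_0^\infty d\theta\,\Big(\lambda_i-\frac{\psi_i'(\theta)}{\theta\tanh(\pi\theta/2)}\Big).
\end{equation}
For a single sector this is $a(\alpha)$, $b(\alpha)$ or $c(\alpha)$.

We say that $D$ has {\it simple ridges} if $\Sigma$ is a closed smooth submanifold of codimension two, along which exactly two faces $S_1,S_2$ meet, each smooth up to $\Sigma$, at a possibly varying interior angle $\alpha\in(0,2\pi)$. This covers all smooth $D$ with a smooth interface between $\partial D_-$ and $\partial D_+$, and all curvilinear polygons with two edges at each vertex and no cusps. Let $\kappa_i$ be the normal curvature $L(e_i,e_i)$ of $S_i$. Let $\h$ be the trace of the vector-valued second fundamental form of $\Sigma$, with $\h=0$ if $m=2$. Define
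\begin{gather*}
X_0(x)=\frac{\pi}{\alpha\sinh(\pi x/\alpha)},\qquad
X_+(x)=\sinh\frac x2\,\Big(\frac1{\cosh x-1}-\frac{\cos(\alpha/2)}{\cosh x-\cos\alpha}\Big),\\
X_-(x)=\frac{\sinh x}2\Big(\frac1{\cosh x-1}-\frac1{\cosh x-\cos\alpha}\Big),\qquad
\langle X,\tilde X\rangle=-\frac1{2\pi}\int_{\mathcal L}dx\,\frac{X'(x)\tilde X'(x)}{\cosh x},
\end{gather*}
where $\mathcal L$ is the real line with a small indentation at $0$.

\begin{theorem}\label{the2}
{\rm(i)} For every curvilinear polyhedron,
\[
\beta_0=|D|,\qquad\beta_1=-\pi^{-1/2}\big(2|\partial D_-|+|\partial D_+|\big),\qquad\beta_2=\frac12\int_{\partial D_-}L_{aa}+\int_\Sigma w.
\]
{\rm(ii)} If $D$ has simple ridges, then
\[
\pi^{1/2}\beta_3=-\frac16\int_{\partial D_-}(L_{aa}L_{bb}-2L_{ab}L_{ab})+\frac1{12}\int_{\partial D_+}(L_{aa}L_{bb}+2L_{ab}L_{ab})+\frac43\int_\Sigma(k_1\kappa_1+k_2\kappa_2+M\cdot\h).
\]
Where both faces are Dirichlet,
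\begin{equation}\label{DD}
k_1=k_2=\langle X_0,X_0\rangle,\qquad M=-\Big(\frac1{12}+\frac{\pi^2}{6\alpha^2}\Big)(e_1+e_2).
\end{equation}
Where both are open,
\begin{equation}\label{OO}
k_1=k_2=\frac18\cot\frac\alpha2\,\Big(2+\csc^2\frac\alpha2\Big),\qquad M=-\frac{\cos\alpha}{8\sin^2(\alpha/2)}(e_1+e_2).
\end{equation}
Where $S_1$ is Dirichlet and $S_2$ is open,
\begin{equation}\label{DO}
\begin{split}
k_1&=\langle X_+,X_-\rangle,\qquad k_2=\frac1{32}\cot\frac\alpha4\,\Big(8+\csc^2\frac\alpha4\Big)-\frac1{64}\cot\frac\alpha2\,\Big(8+\csc^2\frac\alpha2\Big),\\
M&=\Big(\frac14\cot\frac\alpha4-\frac18\cot\frac\alpha2\Big)\nu_2-\frac{e_1}{16}+\frac{\cot^2(\alpha/2)}{32}e_2-\frac{e_1+e_2}{16\sin^2(\alpha/4)}.
\end{split}
\end{equation}
\end{theorem}

Suppose in particular that $\partial D$ and $\Sigma$ are smooth, so that $\alpha=\pi$ and $w=a(\pi)=-\frac14$. Theorems \ref{the1} and \ref{the2}(i) then prove the formula proposed in \cite{BGG}. Moreover $X_+=1/(2\sinh(x/2))$ and $X_-=1/\sinh x$, and the substitution $\zeta=\sinh(x/2)$ gives $k_1=-\frac1{16\pi}\int_{\mathcal L}\zeta^{-4}(1+\zeta^2)^{-1}d\zeta=-\frac1{16}$. Since $k_2=\frac5{16}$, $M=\frac14\nu-\frac1{16}e_1$ and $L_{aa}=\kappa_i+\h\cdot\nu$, the interface contributes to $\beta_3$ the amount
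\[
\frac1{12\pi^{1/2}}\int_\Sigma\big(4L_{aa}-\h\cdot e_1\big),
\]
where $e_1$ is the unit conormal pointing into $\partial D_-$.

The face integrals in Theorem \ref{the2} are those of the smooth theory \cite{BG94,BG15}. For the heat trace of planar curvilinear polygons, corner terms were obtained by Nursultanov, Rowlett and Sher \cite{NRS}, and the first term combining angle and curvature by Looi and Sher \cite{LS}. We do not compute the contribution to $\beta_3$ from corners of codimension three.

Our last result concerns the remainder in \eqref{old}. Let $(D,\partial D_-)$ be any polyhedron in $\R^2$. Write $\partial D$ as a finite union of {\it cells}, namely vertices and closed edges, where edges meet only in common endpoints and the interior of each edge is of a single type. Let $d$ be the least distance between two disjoint cells.

\begin{theorem}\label{the3}
For every polyhedron in $\R^2$, as $t\downarrow0$,
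\begin{equation}\label{sharp}
\big|G(t)-\beta_0-\beta_1t^{1/2}-\beta_2t\big|\le\bigg(\frac{4\big(2|\partial D_-|+|\partial D_+|\big)}{\pi^{1/2}d^2}+O(t)\bigg)t^{3/2}e^{-d^2/(4t)}.
\end{equation}
For a square with $\partial D_-=\partial D$, the ratio of the two sides tends to $1$.
\end{theorem}

Thus one may take $g_D=d^2/4$, whatever the angles. As a general bound \eqref{sharp} cannot be improved, although a particular polygon may have a smaller remainder. The proof in \cite{BGG} gives an exponent of at most $d^2\sin^2(\alpha_{\min}/2)/64$, where $\alpha_{\min}$ is the smallest angle. For the heat trace, M{\aa}rdby \cite{Ma} gives a similar angle-dependent exponent, and sharp exponents are known for integrable polygons \cite{MR}.

Theorem \ref{the1} is proved in Section \ref{sec2}. Section \ref{sec3} contains the model computations, and Theorems \ref{the2} and \ref{the3} are proved in Sections \ref{sec4} and \ref{sec5}. The positive constants $c,C,N$ may change from line to line.

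\section{Proof of Theorem \ref{the1}}\label{sec2}
We straighten the boundary at the price of discontinuous coefficients. We then use only energy estimates, so that nothing needs to be known about the singularities of $u$ at corners.

Fix $\Lambda\ge1$. A {\it datum} consists of a closed set $\Gamma\subset\R^m$ and measurable coefficients $(A,\rho,f,q)$, with $A$ a symmetric matrix, such that
\begin{equation}\label{bounds}
\Lambda^{-1}\le A\le\Lambda,\qquad\Lambda^{-1}\le\rho\le\Lambda,\qquad|f|,|q|\le\Lambda.
\end{equation}
Let $u$ and $u_R$ be the Dirichlet semigroup solutions of $\rho\,\partial_tu=\dv(A\nabla u)$ with initial value $f$, on $\R^m-\Gamma$ and on $B_R-\Gamma$ respectively. Here $B_R$ is the ball of radius $R\ge2$ about $0$. Both solutions are bounded by $\Lambda$. Let $F$ and $F_R$ be the averages over $B_1$ of $qu(\cdot;1)$ and $qu_R(\cdot;1)$. Note that $F_R$ depends only on the datum in $B_R$.

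\begin{lemma}\label{lem1}
{\rm(i)} $|F-F_R|\le Ce^{-cR^2}$, where $c,C$ depend only on $m,\Lambda$. This remains true if $u$ is any weak solution in $B_R-\Gamma$ which is bounded by $\Lambda$, vanishes on $\Gamma$ and has initial value $f$.

{\rm(ii)} Let $\Gamma$ be fixed. Let the coefficients depend smoothly on $s\in\R^{m+1}$, satisfy \eqref{bounds}, and have $s$-derivatives of order $k$ bounded at $y$ by $C_k(1+|y|)^k$ for each $k$. Then $F$ is smooth in $s$, with
\[
|\nabla_s^kF|\le C_k',\qquad|\nabla_s^k(F-F_R)|\le C_k'e^{-cR^2},
\]
where the constants depend only on $m$, $\Lambda$ and the sequence $(C_k)$.
\end{lemma}

\begin{proof}
(i) We use the weights of Gaffney and Davies \cite{Da}. Put $z=u-u_R$ and $\zeta=(e^{\gamma(R-1/2-|y|)}-1)_+$, so that $|\nabla\zeta|\le\gamma(\zeta+1)$. Testing the equation for $z$ with $\zeta^2z$ gives
\[
\frac d{dt}\int\rho\zeta^2z^2\le2\int z^2A\nabla\zeta\cdot\nabla\zeta\le C\gamma^2\Big(\int\rho\zeta^2z^2+R^m\Big).
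\]
Since $z$ vanishes initially, $\int\rho\zeta^2z^2\le R^me^{C\gamma^2}$ at $t=1$. On $B_1$ we have $\zeta\ge e^{\gamma(R-3/2)}-1$. Take for $\gamma$ a small multiple of $R$.

(ii) Let $\mathcal A=-\dv A\nabla$ on $H_0^1(B_R-\Gamma)$. Then
\[
u_R(\cdot;1)=\frac1{2\pi i}\int_{|\arg(z-1)|=3\pi/4}dz\,e^z(z\rho+\mathcal A)^{-1}\rho f.
\]
On the contour, $|zx+x'|\ge c(x+x')$ for all $x,x'\ge0$. Hence $(z\rho+\mathcal A)^{-1}:H^{-1}\to H^1_0$ is bounded uniformly. Each $s$-derivative costs at most a factor $C(1+|z|)R$, and so $|\nabla_s^kF_R|\le C_k'R^{k+m/2}$. Apply the Landau--Kolmogorov inequality $\|\nabla^k\varphi\|_\infty^2\le C\|\varphi\|_\infty\|\nabla^{2k}\varphi\|_\infty$ on $\R^{m+1}$ to $\varphi=F_{R+j+1}-F_{R+j}$, use (i), and sum over $j\ge0$.
\end{proof}

\begin{lemma}\label{lem2}
Let $K$ be a locally finite triangulation of $\R^m$, and $\Gamma$ a union of closed simplices. Suppose that $q$ has compact support, and that inside each $m$-simplex $\sigma$ the coefficients agree with a smooth function $\mathbf a_\sigma$ on $\R^m$ which satisfies \eqref{bounds} and has bounded derivatives of every order. Then there is $P\in C^\infty(\R)$ with
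\[
\int dx\,q(x)u(x;\e^2)=P(\e)+O(e^{-c/\e^2}),\quad\e\downarrow0.
\]
If every $\mathbf a_\sigma$ is constant, $P$ can be taken to be a polynomial of degree at most $m$.
\end{lemma}

\begin{proof}
Let $F(x,\e)$ be the value of $F$ for the datum pulled back by $y\mapsto x+\e y$. By scaling and Fubini's theorem, the integral in question is $\int dx\,F(x,\e)$. Only finitely many simplices contribute for $\e\le1$. Fix one, $\sigma$, with vertices $v_j$ and barycentric coordinates $x_j$, $j\in\mathcal I=\{0,\dots,m\}$.

For $I\subsetneq\mathcal I$ let $\sigma_I$ be the face spanned by the $v_i$ with $i\notin I$. Take the tangent cones, at a relative interior point of $\sigma_I$, of all simplices containing $\sigma_I$, and label each cone by its simplex. These cones subdivide $\R^m$ and are invariant under translations parallel to $\sigma_I$. For $z\in[0,\infty)^I$ let $K_I(z)$ be this subdivision translated by $-\sum_{j\in I}z_j(v_j-v_i)$. The choice of $i\notin I$ is immaterial. For $x\in\sigma$ and $\delta>0$,
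\begin{equation}\label{star}
(K-x)/\delta\ \text{ and }\ K_I\big((x_j/\delta)_{j\in I}\big)\ \text{ agree in the ball of radius }\ c\min_{i\notin I}x_i/\delta.
\end{equation}
Indeed, the piecewise linear hat function of $v_i$ is Lipschitz, equals $x_i$ at $x$, and vanishes on the simplices not containing $v_i$. So the ball of radius $c\min_{i\notin I}x_i$ about $x$ lies in the open star of $\sigma_I$, where the simplices coincide with their cones. It follows that, for $j\in I$,
\begin{equation}\label{star2}
K_I(z)\ \text{ and }\ K_{I-\{j\}}(z)\ \text{ agree in the ball of radius }\ cz_j,
\end{equation}
superfluous coordinates of $z$ being dropped. To see this, apply \eqref{star} to both index sets, with $\delta$ small, $x_l=\delta z_l$ for $l\in I$, and the other $x_i$ all equal.

Define a datum on $K_I(z)$ as follows. Its Dirichlet set is the union of the cones whose labels lie in $\Gamma$, and its coefficients on the cone labelled $\sigma'$ are $\mathbf a_{\sigma'}(x+\e y)$. Here $(x,\e)\in\R^{m+1}$ is independent of $z$. Let $F^I(x,\e,z)$ be the corresponding value of $F$. Put $F^{\mathcal I}=F(x,\e)$ and
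\[
E^J=\sum_{I\subset J}(-1)^{|J-I|}F^I,\qquad\text{so that}\qquad F(x,\e)=\sum_{J\subset\mathcal I}E^J.
\]
Choose $j\in J$ with $z_j$ maximal, and pair each $I\ni j$ with $I-\{j\}$. Write $|z|=\sum_{l\in J}z_l$. By \eqref{star2} and Lemma \ref{lem1}(ii),
\begin{equation}\label{decay}
|\nabla_{x,\e}^kE^J(x,\e,z)|\le C_ke^{-c|z|^2},\qquad J\ne\mathcal I.
\end{equation}
Now set $z_j=x_j/\e$. As $\max_jx_j\ge1/(m+1)$, the same pairing, together with \eqref{star} for the pair containing $\mathcal I$, gives $E^{\mathcal I}=O(e^{-c/\e^2})$. For $J\ne\mathcal I$, a change of variables shows that $\int_\sigma dx\,E^J$ is a constant multiple of
\[
\e^{|J|}\int_{z\in[0,\infty)^J,\ |z|\le1/\e}dz\,(1-\e|z|)^{m-|J|}\int_{\sigma_J}d\xi\,E^J\Big((1-\e|z|)\xi+\e\sum_{j\in J}z_jv_j,\,\e,\,z\Big).
\]
By \eqref{decay}, dropping the restriction $|z|\le1/\e$ costs $O(e^{-c/\e^2})$ and leaves a smooth function of $\e\in\R$. If the $\mathbf a_{\sigma'}$ are constant, then $E^J$ depends on $z$ alone, and this function is a polynomial of degree at most $m$.
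\end{proof}

\noindent{\it Proof of Theorem \ref{the1}.}
For a polyhedron, apply Lemma \ref{lem2} with $A=I$, $\rho=1$, $f=q=\one_D$. In general, by a partition of unity, it suffices to expand $\int_D\varphi u$ for smooth $\varphi$ with small support in the range of a chart $\Phi$. (In the interior of $D$ we use the identity chart.) The function $u\circ\Phi$ solves the problem with
\[
\rho=|\det D\Phi|,\qquad A=\rho\,(D\Phi^TD\Phi)^{-1},\qquad f=\one_D\circ\Phi,
\]
and $\int_D\varphi u=\int q\,(u\circ\Phi)$ for $q=\rho f\,(\varphi\circ\Phi)$. Modify the coefficients outside a neighbourhood of the support of $q$ so that Lemma \ref{lem2} applies. By Lemma \ref{lem1}(i), rescaled by $t^{1/2}$, this changes the integral by $O(e^{-c/t})$. Taylor's formula for $P$ gives \eqref{series}.
\hspace*{\fill}$\square$\medskip

We note that the charts exist automatically at simple ridges. Take coordinates $(\xi,y)\in\R^{m-2}\times\R^2$ with $\Sigma=\{y=0\}$, and write each face as $\{(\xi,c_j(\xi,r)):r\ge0\}$ with $c_j(\xi,0)=0$ and $\partial_rc_j(0,0)=e_j$. Insert auxiliary faces until consecutive angles are less than $\pi$. The map $(\xi,re_j+r'e_{j+1})\mapsto(\xi,c_j(\xi,r)+c_{j+1}(\xi,r'))$ is continuous, and each smooth piece has differential $I$ at $0$. It is therefore bi-Lipschitz near $0$.

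\section{Technical preliminaries}\label{sec3}
Put $U_\e=\e^{-2}\int_0^\infty dt\,e^{-t/\e^2}u(\cdot;t)$. Then $0\le U_\e\le1$, $(1-\e^2\Delta)U_\e=\one_D$ off $\partial D_-$, and $U_\e=0$ on $\partial D_-$. By Theorem \ref{the1},
\begin{equation}\label{lap}
\int_DU_\e=\beta_0+\frac{\pi^{1/2}}2\beta_1\e+\beta_2\e^2+\frac{3\pi^{1/2}}4\beta_3\e^3+O(\e^4),
\end{equation}
so the coefficients can be read off from $U_\e$.

We need two standard estimates for a function $z$ vanishing on a closed set $\Gamma$. If $|z|\le C$ and $|(1-\e^2\Delta)z|\le\delta$ in $B(x,r)-\Gamma$, then
\begin{equation}\label{max}
|z(x)|\le\delta+C'e^{-cr/\e},
\end{equation}
by comparison with $\delta$ plus a multiple of $\sum_j\cosh((x_j'-x_j)/\e)$. If $\rho z-\dv(A\nabla z)=g_0+\dv g$ in $B_{2R}-\Gamma$, with $\frac12\le A,\rho\le2$ and $R\ge1$, then
\begin{equation}\label{energy}
\|z\|_{H^1(B_R)}\le C\big(\|g_0\|_{L^2(B_{2R})}+\|g\|_{L^2(B_{2R})}+e^{-cR}\|z\|_{L^2(B_{2R})}\big).
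\end{equation}
This follows by testing with $\zeta^2z$, where $\zeta=(e^{-c(|y|-R)_+}-e^{-cR})_+$.

{\it The boundary layer.} Near a face $S$ use coordinates $p+n\nu(p)$, $p\in S$, $|n|<n_0$, with $n_0$ small. Their Jacobian is $J=\det(I-nL)$. Put
\[
Q=\partial_n^2J^{1/2}\big|_{n=0}=\tfrac14L_{aa}L_{bb}-\tfrac12L_{ab}L_{ab},\qquad\mu=\e^{-1}+\tfrac12\e Q,\qquad Z=J^{-1/2}e^{-\mu|n|},
\]
and
\begin{equation}\label{layer}
Z_S=\lambda\big(1+(1-\lambda)L_{aa}/\mu\big)Z.
\end{equation}
Let $\tilde U$ equal $1-Z_S$ for $n>0$ and $Z-Z_S$ for $n<0$. If $S$ is Dirichlet, then $\tilde U=0$ on $S$, and the two sides of $S$ can be treated separately. If $S$ is open, then $\tilde U$ is $C^1$ across $S$, because $\partial_nZ=\frac12L_{aa}\mp\mu$ at $n=\pm0$. For $n\ne0$,
\[
J^{-1}\partial_n(J\partial_nZ)=(\mu^2-J^{-1/2}\partial_n^2J^{1/2})Z=\big(\e^{-2}+O(\e^2+|n|)\big)Z,
\]
and the tangential derivatives of $Z$ and $Z_S$ of order one and two are $O((\e+|n|)Z)$. Hence
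\begin{equation}\label{res}
(1-\e^2\Delta)\tilde U=\one_{\{n>0\}}+O(\e^3).
\end{equation}
Also $\int_0^{n_0}dn\,JZ=\mu^{-1}-\frac12L_{aa}\mu^{-2}+Q\mu^{-3}+O(\e^4)$. Therefore, up to $O(\e^4)$,
\begin{equation}\label{face}
\int_0^{n_0}dn\,JZ_S=\begin{cases}\e-\frac12L_{aa}\e^2+\frac18(L_{aa}L_{bb}-2L_{ab}L_{ab})\e^3,&S\text{ Dirichlet},\\[2pt]\frac12\e-\frac1{16}(L_{aa}L_{bb}+2L_{ab}L_{ab})\e^3,&S\text{ open}.\end{cases}
\end{equation}

{\it The planar cone.} Let $W$ be as in Section \ref{sec1}, and let $U$ be the bounded solution in $\R^2$ of $(1-\Delta)U=\one_W$ off the Dirichlet rays, with $U=0$ on them. At the $i$-th ray write $y=se_i+n\nu_i$, and let $\phi_i$ be the angle from $e_i$ towards $\nu_i$. The solution for the half-plane $\{n>0\}$ is $U_i=1-\lambda_ie^{-n}$ for $n>0$, and $U_i=(1-\lambda_i)e^{n}$ for $n<0$. Put
\[
V_0=\one_W(U-1)+\sum_i\lambda_ie^{-y\cdot\nu_i}\one_{\{0<\phi_i<\pi/2\}}.
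\]
We use the Kontorovich--Lebedev transform, following Ray (see \cite{MS}) and \cite{BS,BGG}. For bounded, exponentially decaying $g$ let
\[
\K g(r)=\frac2\pi\int_0^\infty d\theta\,\cosh(\pi\theta/2)\,g(\theta)K_{i\theta}(r).
\]
Shifting the contour in $K_{i\theta}(r)=\frac12\int_\R e^{-r\cosh x+i\theta x}dx$ gives $|K_{i\theta}(r)|\le e^{-\gamma\theta}K_0(r\cos\gamma)$ for $0\le\gamma<\pi/2$. This shows that $\K g$ decays exponentially, and justifies the interchanges of integrals below. By \cite[6.795.1, 6.561.16, 6.671]{GR},
\begin{gather}
\K\Big[\frac{\cosh(\gamma\theta)}{\cosh(\pi\theta/2)}\Big]=e^{-r\cos\gamma},\qquad|\gamma|<\pi/2,\label{K0}\\
\int_0^\infty dr\,r\,\K g=\int_0^\infty d\theta\,\theta\coth(\pi\theta/2)\,g,\qquad\int_0^\infty dr\,r^2\,\K g=\int_0^\infty d\theta\,(1+\theta^2)g,\label{K1}\\
\int_0^\infty dr\,\cos(r\sinh x)\,\K g=\frac1{\cosh x}\int_0^\infty d\theta\,\cos(x\theta)\,g.\label{K2}
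\end{gather}

\begin{lemma}\label{lem3}
Let $\psi=\Psi-\one_W$. Off the rays, $U=\one_W+\K\psi$. As $|y|\to\infty$, $U-U_i$ and its gradient decay exponentially in a sector about the $i$-th ray, and the same holds for $U-\one_W$ in closed sectors containing no ray. The function $V_0$ decays exponentially, and $\int_{\R^2}V_0=w$.
\end{lemma}

\begin{proof}
(At a Dirichlet ray with $W$ on both sides, each side is treated separately.) Put $\ell_i=\cosh((\frac\pi2-|\phi_i|)\theta)/\cosh(\pi\theta/2)$. Let $\psi^{(i)}$ be $-\lambda_i\ell_i$ for $\phi_i>0$ and $(1-\lambda_i)\ell_i$ for $\phi_i<0$. By \eqref{K0}, $\K\psi^{(i)}=U_i-\one_{\{n>0\}}$. Since $0\le\Psi\le1$, the difference $\psi-\psi^{(i)}$ is a uniformly bounded solution of $z''=\theta^2z$ on a fixed interval about $\phi_i=0$. It solves this equation across an open ray, and on each side of a Dirichlet ray, where it vanishes. So on a smaller interval it decays exponentially in $\theta$, with its $\phi$-derivatives. The same holds for $\psi$ away from the rays.

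As $K_{i\theta}(r)e^{\pm\theta\phi}$ is annihilated by $1-\Delta$, the function $U^*=\one_W+\K\psi$ satisfies the equation and the boundary conditions for $r>0$, and has the stated decay. By dominated convergence, $U^*=o(K_0(r))$ as $r\to0$. The maximum principle gives $|U^*-U|\le\delta(K_0(r)+I_0(r))$ for every $\delta>0$. So $U^*=U$, and
\begin{equation}\label{V0}
V_0=\K\Big[\one_W\psi+\sum_i\lambda_i\ell_i\one_{\{0<\phi_i<\pi/2\}}\Big],
\end{equation}
where the bracket decays exponentially in $\theta$, uniformly in $\phi$. Now use \eqref{K1}, with $\theta^2\int_Wd\phi\,\psi=-\sum_i\psi_i'$ and $\theta\int_0^{\pi/2}d\phi_i\,\ell_i=\tanh(\pi\theta/2)$.
\end{proof}

\begin{lemma}\label{lem4}
Let $W$ be a single sector of angle $\alpha\in(0,2\pi)$. Then $w$ is $a(\alpha)$, $b(\alpha)$ or $c(\alpha)$, according to the types of the rays. The quantities in \eqref{DD}--\eqref{DO} satisfy
\begin{equation}\label{kM}
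M=\frac34\sum_i\lambda_ie_i-\int_{\R^2}dy\,yV_0,\qquad k_i=\frac12\int_0^\infty ds\,s^2j_i(s).
\end{equation}
Here $j_i=1-2U|_{n=0}$ on an open ray, and $j_i=1-(\partial_nU)^2|_{n=+0}+(\partial_nU)^2|_{n=-0}$ on a Dirichlet ray.
\end{lemma}

\begin{proof}
We take \eqref{kM} as the definition of $M$ and $k_i$, and evaluate them. Let $\psi_i$ be the limit of $\psi$ at the $i$-th ray from within $W$. If $z''=\theta^2z$ and $\mathbf e=(\cos\phi,\sin\phi)$, then $(1+\theta^2)\mathbf ez=(\mathbf ez'-\mathbf e'z)'$. So \eqref{K1}, \eqref{V0} and $\int_0^\infty d\theta/\cosh(\pi\theta/2)=1$ give
\begin{equation}\label{M}
M=\sum_i\bigg\{e_i\Big(\int_0^\infty d\theta\,\big(\psi_i'-\lambda_i\theta\tanh(\pi\theta/2)\big)-\frac{\lambda_i}4\Big)-\nu_i\int_0^\infty d\theta\,(\psi_i+\lambda_i)\bigg\}.
\end{equation}
On an open ray $U-\frac12=\K[\psi_i+\frac12]$, and therefore
\begin{equation}\label{kO}
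k_i=-\int_0^\infty d\theta\,(1+\theta^2)\big(\psi_i+\tfrac12\big).
\end{equation}

On a Dirichlet ray let $\psi_{\rm out}'$ be the angular derivative of $\Psi$ into the complement of $W$. Put $N_\pm=(\psi_i'\pm\psi_{\rm out}')/\theta$ and $f_\pm=\K[\theta(N_\pm-\tanh(\pi\theta/2))]$. Then
\[
-2k_i=\int_0^\infty dr\,\big((r+f_+)(r+f_-)-r^2\big).
\]
Let $\hat f_\pm(\zeta)=\int_0^\infty dr\,f_\pm\cos(r\zeta)$. Parseval's formula gives $\pi\int f_+f_-=\int_{\mathcal L}\hat f_+\hat f_-$. From $\int_\R\zeta^{-2}(1-\cos(r\zeta))d\zeta=\pi r$ and $\int_{\mathcal L}\zeta^{-2}=0$ we get $\pi\int rf_\pm=-\int_{\mathcal L}\zeta^{-2}\hat f_\pm$. Since also $\int_{\mathcal L}\zeta^{-4}=0$, the substitution $\zeta=\sinh x$ and \eqref{K2} yield
\begin{equation}\label{kD}
\begin{gathered}
k_i=-\frac1{2\pi}\int_{\mathcal L}d\zeta\,(\hat f_+-\zeta^{-2})(\hat f_--\zeta^{-2})=\langle X[N_+],X[N_-]\rangle,\\
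X[N](x)=\frac1{\sinh x}+\int_0^\infty d\theta\,\big(N-\tanh(\pi\theta/2)\big)\sin(x\theta).
\end{gathered}
\end{equation}

It remains to solve \eqref{ode}. For two Dirichlet rays, $\psi_i=-1$ and $\psi_i'/\theta=N_\pm=\tanh(\alpha\theta/2)$. For two open rays,
\[
\psi_i+\frac12=-\frac{\sinh((\pi-\alpha)\theta)}{2\sinh(\pi\theta)},\qquad\frac{\psi_i'}\theta=\frac{\cosh(\pi\theta)-\cosh((\pi-\alpha)\theta)}{2\sinh(\pi\theta)}.
\]
In the mixed case $\psi_1=-1$, $\psi_{\rm out}'/\theta=(\cosh(\alpha\theta)-1)/\sinh(2\pi\theta)$, and
\begin{gather*}
\frac{\psi_1'}\theta=\frac{\cosh(2\pi\theta)-\cosh((2\pi-\alpha)\theta)}{\sinh(2\pi\theta)},\qquad
\psi_2+\frac12=\frac{\sinh((2\pi-2\alpha)\theta)-2\sinh((2\pi-\alpha)\theta)}{2\sinh(2\pi\theta)},\\
\frac{\psi_2'}\theta=\frac{\cosh(2\pi\theta)-2\cosh((2\pi-\alpha)\theta)+\cosh((2\pi-2\alpha)\theta)}{2\sinh(2\pi\theta)},\\
N_+=\frac{\sinh(\pi\theta)-\sinh((\pi-\alpha)\theta)}{\cosh(\pi\theta)},\qquad N_-=\frac{\cosh(\pi\theta)-\cosh((\pi-\alpha)\theta)}{\sinh(\pi\theta)}.
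\end{gather*}
By \cite[3.981]{GR}, the sine transforms of $\sinh((\pi-\alpha)\theta)/\cosh(\pi\theta)$ and $\cosh((\pi-\alpha)\theta)/\sinh(\pi\theta)$ are
\[
\frac{\cos(\alpha/2)\sinh(x/2)}{\cosh x-\cos\alpha}\qquad\text{and}\qquad\frac{\sinh x}{2(\cosh x-\cos\alpha)}.
\]
These formulae persist at $\alpha=0$ in the Abel sense. In particular $X[N]$ is the Abel sine transform of $N$, and \eqref{kD} becomes $\langle X_0,X_0\rangle$ or $\langle X_+,X_-\rangle$. In \eqref{M} and \eqref{kO} we use
\[
\int_0^\infty d\theta\,\frac{\sinh((\gamma-x)\theta)}{\sinh(\gamma\theta)}=\frac\pi{2\gamma}\cot\frac{\pi x}{2\gamma},\qquad0<x<2\gamma,
\]
its first two $x$-derivatives, and
\[
\int_0^\infty d\theta\,\theta(\coth(\gamma\theta)-1)=2\int_0^\infty d\theta\,\theta(1-\tanh(\gamma\theta))=\frac{\pi^2}{12\gamma^2}.
\]
With $\cot(\alpha/2)(\nu_1+\nu_2)=e_1+e_2$, these give the remaining entries of \eqref{DD}--\eqref{DO}.

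Finally consider \eqref{w}. For two Dirichlet rays it becomes $c(\alpha)$ on replacing $\theta$ by $2\theta$. For two open rays it is $\int_0^\infty d\theta\,\sinh^2((\pi-\alpha)\theta/2)/\sinh^2(\pi\theta/2)=b(\alpha)$. In the mixed case its integrand is that of $a(\alpha)$ minus $3/(2\cosh(\pi\theta))$, and the latter integrates to $\frac34$.
\end{proof}

\section{Proof of Theorem \ref{the2}}\label{sec4}
We subtract the boundary layers, and show that what is left is concentrated along the ridges. For part (i) we work in one chart at a time. There we take as faces the images of the $(m-1)$-simplices in the boundary, and as $\Sigma$ the union of the images of the boundary simplices of lower dimension. The ridges so added have $w=0$. In both parts, each face extends smoothly beyond its boundary. Put
\[
\mathcal N_S=\{p+n\nu(p):p\in S,\ 0<n<n_0\},\qquad V=\one_D(U_\e-1)+\sum_S\one_{\mathcal N_S}Z_S.
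\]
We claim that
\begin{equation}\label{V}
|V(x)|\le Ce^{-c\dist(x,\partial D)/\e},\qquad|V(x)|\le C\e^3+Ce^{-c\dist(x,\Sigma)/\e}.
\end{equation}
The first bound follows from \eqref{max} for $U_\e-1$ and the decay of $Z_S$. For the second, let $r=\min\{\dist(x,\Sigma),n_0\}$ and let $c_1$ be small. If $\dist(x,\partial D)\ge c_1r$, the first bound suffices. Otherwise, as the charts are bi-Lipschitz, $B(x,2c_1r)$ meets exactly one face, which cuts it in two. We then apply \eqref{max} and \eqref{res} to $U_\e-\tilde U$.

Throughout this section $R=(\log\e)^2$, so that $e^{-cR}$ is smaller than any power of $\e$. Let $\chi(y)=\chi_0(|y|/R)$, where $\chi_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $\eta$ be a smooth, non-negative radial function on $\R^{m-2}$, supported in the unit ball, with integral $1$. If $m=2$, the variable $\xi$ below is absent.

At a ridge point $p$ take Fermi coordinates $(\e\xi,\e y)\in\R^{m-2}\times\R^2$. These are built from geodesic normal coordinates on $\Sigma$ and an orthonormal normal frame whose normal covariant derivative vanishes at $p$. Define
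\[
I(p,\e)=\e^{-m}\int dx\,\eta(\xi)\chi(y)V(x).
\]

\begin{lemma}\label{lem5}
Locally uniformly on a ridge, $I(p,\e)=w+o(1)$. On a simple ridge,
\[
I(p,\e)=w+\e\,(k_1\kappa_1+k_2\kappa_2+M\cdot\h)+o(\e).
\]
\end{lemma}

\begin{proof}
{\it Step 1: straightening.} Let $\Pi_{ab}$ be the vector-valued second fundamental form of $\Sigma$ at $p$. On $B_{6R}$, the Euclidean metric divided by $\e^2$ is
\[
dy^2+(\delta_{ab}-2\e\,\Pi_{ab}\cdot y)\,d\xi_ad\xi_b+O(\e^2R^2).
\]
In polar coordinates $(r,\phi)$ for $y$, the face $S_i$ is obtained by turning the $i$-th ray through an angle $\Theta_i(\e\xi,\e r)$, where $\Theta_i$ is smooth up to $r=0$ and $\Theta_i(0,0)=0$. Choose smooth functions $\omega_i(\phi)$ with disjoint supports, equal to $1$ near the respective rays, and put
\[
\Phi_\e(\xi,r,\phi)=\Big(\xi,r,\phi+\sum\omega_i(\phi)\Theta_i(\e\xi,\e r)\Big),
\]
the sum being over distinct rays. This bi-Lipschitz map carries $\R^{m-2}\times W$ locally onto $D$, and preserves $\eta\chi$. In $W^{1,\infty}(B_{6R})$ it equals ${\rm id}+\e Y+O(\e^2R^N)$. The field $Y$ is angular, and on the $i$-th ray
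\[
Y=\big(\tfrac12\kappa_is^2+s\,\tau_i\cdot\xi\big)\nu_i
\]
for some $\tau_i\in\R^{m-2}$.

The pull-back $U^\e$ of $U_\e$ solves $\rho(U^\e-\one_W)=\dv(A\nabla U^\e)$. Up to $O(\e^2R^N)$ we have $\rho=1+\e\dot\rho$ and $A=I+\e\dot A$, where
\[
\dot\rho=\dv Y-\h\cdot y,\qquad\dot A=\dot\rho I-DY-DY^T+2\,\Pi\cdot y.
\]
The last term acts only in the $\xi$-directions, and so annihilates $\nabla U$. Let $\dot U$ be the solution of
\begin{equation}\label{lin}
(1-\Delta)\dot U=\dv(\dot A\nabla U)-\dot\rho\,(U-\one_W)
\end{equation}
which vanishes on the Dirichlet faces and whose local $H^1$ norms grow polynomially. It is unique by \eqref{energy}. It is obtained by cutting the source terms into pieces supported in unit cubes and summing the corresponding solutions, which decay exponentially by \eqref{energy}. Applying \eqref{energy} to $U^\e-U-\e\dot U$ shows that this function is $O(\e^2R^N)$ in $H^1(B_{3R})$. Hence $\one_D(U_\e-1)$ contributes to $I(p,\e)$ the amount
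\begin{equation}\label{bulk}
\int_W\chi(U-1)+\e\int_{\R^{m-2}\times W}\eta\chi\big(\dot U+\dot\rho(U-1)\big)+O(\e^2R^N).
\end{equation}
The parts of $\dot U$ and $\dot\rho$ which come from the $\tau_i$ are odd in $\xi$ and drop out. The remaining parts are independent of $\xi$. So in \eqref{bulk} we may set $\tau_i=0$ and work in $\R^2$.

{\it Step 2: the layers.} Parametrise $S_i$ by $\xi$ and $s=|y|$, and let $\e n$ be the normal distance from $S_i$. The following hold up to $O(\e^2R^N)$. The point $(\xi,s,n)$ of $\mathcal N_{S_i}$ has rescaled Fermi coordinates $(\xi-\e sn\tau_i,y')$, with $|y'|^2=s^2+n^2-\e\kappa_is^2n$. The volume density is $1-\e\kappa_in-\e\,\h\cdot(se_i+n\nu_i)$. By \eqref{layer},
\[
Z_{S_i}=\lambda_ie^{-n}\big(1+\e(\kappa_i+\h\cdot\nu_i)(\tfrac n2+1-\lambda_i)\big).
\]
The $\tau_i$-term drops out because $\int\nabla\eta=0$. So this layer contributes
\begin{equation}\label{collar}
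\int_{s,n>0}dy\,\chi\,\lambda_ie^{-n}(1-\e\,\h\cdot y)+\e\,\mathcal U_i+O(\e^2R^N).
\end{equation}
Here and below $\mathcal U_i$ denotes a linear combination of $\kappa_i$ and $\h\cdot\nu_i$ whose coefficients depend only on $R$ and the type of $S_i$. In particular they depend neither on the angles nor on $m$.

All first-order coefficients so far are $O(R^N)$. The terms of order zero add up to $\int\chi V_0=w+O(e^{-cR})$. This proves the first assertion. From now on $W$ is a single sector.

{\it Step 3: a localised Hadamard formula.} Put $E=|\nabla U|^2+(U-\one_W)^2$ and $T=EI-2\nabla U\otimes\nabla U$. Test \eqref{lin} with $\chi U$, test the equation for $U$ with $\chi\dot U$, and subtract. Since $\dot A\nabla U\cdot\nabla U+\dot\rho(U-\one_W)^2=T:DY-(\h\cdot y)E$, we find
\[
\int_W\chi\big(\dot U+\dot\rho(U-1)\big)=\int\nabla\chi\cdot(\dot U\nabla U-U\nabla\dot U-U\dot A\nabla U)-\int\chi\,T:DY+\int\chi(\h\cdot y)E.
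\]
Off the rays $\dv T=0$. The jump of $T\nu_i\cdot\nu_i$ across the $i$-th ray, inside minus outside, is $j_i$. The vertex contributes nothing on integrating by parts, since $T$ is locally integrable and $Y=O(r^2)$. By \eqref{kM},
\[
-\int\chi\,T:DY=\int\nabla\chi\cdot TY+k_1\kappa_1+k_2\kappa_2+O(e^{-cR}).
\]
Testing the equation for $U$ with $\chi(\h\cdot y)U$ gives
\[
\int\chi(\h\cdot y)E=-\int_W\chi(\h\cdot y)(U-1)+\int\nabla\chi\cdot\Big(\frac12U^2\h-(\h\cdot y)U\nabla U\Big).
\]
Moreover $\int_W\h\cdot\nabla\chi=-\sum_i\h\cdot\nu_i\int_0^\infty\chi\,ds$ is of the form $\sum_i\mathcal U_i$. Combining these identities with \eqref{bulk} and \eqref{collar}, we obtain
\begin{equation}\label{I1}
\frac{I(p,\e)-w}\e=\sum_ik_i\kappa_i-\int(\h\cdot y)V_0+\int\nabla\chi\cdot\Xi+\sum_i\mathcal U_i+o(1),
\end{equation}
where
\[
\Xi=\dot U\nabla U-U\nabla\dot U-U\big(\dot A+(\h\cdot y)I\big)\nabla U+TY+\tfrac12(U^2-\one_W)\h.
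\]

{\it Step 4: the cut-off terms.} The support of $\nabla\chi$ lies in $R\le|y|\le2R$. By Lemma \ref{lem3}, and \eqref{energy} applied to \eqref{lin} on balls of radius $cR$, the part of this annulus outside small sectors about the rays contributes $O(e^{-cR})$.

In the sector about the $i$-th ray, $Y$ equals $Y_i=\frac12\kappa_i|y|(s\nu_i-ne_i)$. Let $\dot U_i$ solve \eqref{lin} for the half-plane $\{n>0\}$, with $U_i,Y_i$ in place of $U,Y$, and let $\Xi_i$ be the corresponding field. By Lemma \ref{lem3} and \eqref{energy}, both $U-U_i$ and $\dot U-\dot U_i$ are $O(e^{-cR})$ in $H^1$ on this part of the annulus. Hence
\[
\int\nabla\chi\cdot\Xi=\sum_i\int_{s>0}\nabla\chi\cdot\Xi_i+O(e^{-cR}).
\]
The $i$-th term is linear in $\kappa_i$, $\h\cdot\nu_i$ and $\h\cdot e_i$, with coefficients depending only on $R$ and the type of $S_i$. To find the third coefficient, take $\kappa_i=0$ and $\h=e_i$. The right-hand side of \eqref{lin} is then $-\partial_sU_i=0$. So $\dot U_i=0$ and $\Xi_i=\frac12(U_i^2-\one_{\{n>0\}})e_i$. Since $\int_\R dn\,(U_i^2-\one_{\{n>0\}})=-\frac32\lambda_i$, the coefficient is $\frac34\lambda_i+O(e^{-cR})$. By \eqref{kM}, formula \eqref{I1} becomes
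\begin{equation}\label{I2}
\frac{I(p,\e)-w}\e=\sum_ik_i\kappa_i+M\cdot\h+\sum_i\big(C_{\lambda_i}(R)\,\kappa_i+C'_{\lambda_i}(R)\,\h\cdot\nu_i\big)+o(1),
\end{equation}
with universal functions $C_\lambda,C_\lambda'$, and an error which is locally uniform in $p$.

We determine these functions from special cases, in the manner of \cite{BG94}. The derivation of \eqref{I2} applies equally to a ridge drawn on a smooth boundary of a single type. In that case $w$, $k_i$ and $M$ vanish by Lemma \ref{lem3} and \eqref{kM}. Also $I(p,\e)=O(\e^3R^2)$, by \eqref{V} with $\Sigma=\emptyset$. A point on the boundary of the unit disc has $\kappa_i=1$ and $\h=0$, so $C_\lambda(R)\to0$. The equator of the unit ball in $\R^3$ has $\kappa_i=\h\cdot\nu_i=1$, so $C_\lambda'(R)\to0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{the2}.}
For fixed $x$ near a ridge, the integral of $\eta(\xi)$ over the base point $p\in\Sigma$ is $\e^{m-2}(1+O(\e^2))$. By \eqref{V}, $\int|V|=O(\e^2)$, and the set where $\dist(x,\Sigma)>\e R$ contributes $O(\e^4R)$. So if $D$ has simple ridges, Fubini's theorem gives
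\[
\int_DU_\e=|D|-\sum_S\int_S\int_0^{n_0}dn\,JZ_S+\e^2\int_\Sigma dp\,I(p,\e)+O(\e^4R).
\]
Inserting \eqref{face} and Lemma \ref{lem5}, and comparing with \eqref{lap}, proves (ii).

For (i), let $\varphi$ be smooth and supported in a chart. By \eqref{V}, the $\delta$-neighbourhood of the image of the $(m-3)$-skeleton contributes at most $C\delta\e^2+o(\e^2)$ to $\int|\varphi V|$. On the rest of $\Sigma$ we average as above and use Lemma \ref{lem5}. Letting $\e\to0$ and then $\delta\to0$ gives $\e^{-2}\int\varphi V\to\int_\Sigma\varphi w$. With \eqref{face}, it follows that
\[
\int_D\varphi(U_\e-1)=-\sum_S\int_S\lambda(\e\varphi+\e^2\partial_\nu\varphi)+\e^2\Big(\frac12\int_{\partial D_-}\varphi L_{aa}+\int_\Sigma\varphi w\Big)+o(\e^2).
\]
On summing over a partition of unity the terms $\partial_\nu\varphi$ cancel, and \eqref{lap} gives (i).
\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the3}}\label{sec5}
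We first obtain the exponent by considering one Brownian path at a time. The power of $t$ and the constant then follow from the spectral theorem.

Let $\omega:[0,1]\to\R^2$ be continuous with $\omega(0)=0$, and let $\Omega$ be the convex hull of its range. Put
\[
F(x,\e)=\one_D(x)\Big(\one_D(x+\e\omega(1))\,\one_{\{x+\e\omega\text{ avoids }\partial D_-\}}-1\Big).
\]
If $\omega$ is Brownian motion with generator $\Delta$, then $G(\e^2)=|D|+\mathbb E\int dx\,F(x,\e)$. For a triangle $T$ whose sides are three edges of $\partial D$, let $l_j$ and $n_j$ be the side lengths and outward unit normals. Define
\[
\|\omega\|=\max\bigg\{\frac{{\rm diam}\,\Omega}d,\ \max_T\frac1{2|T|}\sum_{j=1}^3l_j\max_{0\le s\le1}n_j\cdot\omega(s)\bigg\},
\]
omitting the second entry if there is no such triangle.

\begin{lemma}\label{lem6}
There are numbers $p_1(\omega),p_2(\omega)$, with $|p_j|\le C\|\omega\|^j$, such that $\int dx\,F(x,\e)=p_1\e+p_2\e^2$ whenever $\e\|\omega\|<1$.
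\end{lemma}

\begin{proof}
Let $\e\|\omega\|<1$. We first show that the cells met by any translate of $\e\Omega$ have a common point. They intersect pairwise, because $\e\,{\rm diam}\,\Omega<d$. If they had no common point, they would include the three sides of a triangle $T$. As $\sum l_jn_j=0$, this would force $\e\sum l_j\max_sn_j\cdot\omega(s)\ge2|T|$, which is excluded.

For a vertex $v$, extend the edges at $v$ to rays. Let $A_v$ be the set of $x$ such that $x+\e\Omega$ contains $v$ or meets two of these rays. For $x\in A_v$ put $\Omega_\gamma=v+\gamma(x+\e\Omega-v)$, $0\le\gamma\le1$. We claim that no $\Omega_\gamma$ meets a cell not containing $v$. Otherwise let $\gamma_0>0$ be the first value at which this happens. For $\gamma<\gamma_0$ the set $\Omega_\gamma$ avoids the far endpoints of the edges at $v$. Hence $\Omega_{\gamma_0}$ contains $v$ or meets two edges at $v$. The cells which it meets then have no common point, contradicting the first paragraph with $\gamma_0\e$ in place of $\e$.

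So on the star-shaped set $\bigcup_\gamma\Omega_\gamma$, the pair $(D,\partial D_-)$ coincides with its tangent cone at $v$. Consequently the sets $A_v$ are disjoint, and on $A_v$ the function $F$ depends only on $(x-v)/\e$. Since $(A_v-v)/\e$ is independent of $\e$, the integral $\int_{A_v}F$ is a constant times $\e^2$.

If $x$ lies in no $A_v$ and $F(x,\e)\ne0$, then $x+\e\Omega$ meets a single edge $e$ and no other cell. By convexity, $F$ then equals the function $F_e$ obtained on extending $e$, with its type and its two sides, to a whole line. The set of $x$ for which $x+\e\Omega$ meets $e$ is the Minkowski sum $N_e=e+(-\e\Omega)$. Thus
\[
\int F=\sum_v\int_{A_v}F+\sum_e\Big(\int_{N_e}F_e-\sum_{v\in e}\int_{N_e\cap A_v}F_e\Big).
\]
The integrals over $N_e\cap A_v$ are constants times $\e^2$, again by scaling. On the line at signed distance $\e z$ from $e$, the value of $F_e$ depends only on $z$. The section of $N_e$ by this line is either empty for all $\e$, or has length $|e|+\e l(z)$, where $l(z)$ is the length of a section of $-\Omega$. So $\int_{N_e}F_e$ is a linear combination of $\e$ and $\e^2$. Finally, $|p_1\e+p_2\e^2|\le|D|$ for $0<\e<1/\|\omega\|$, which bounds $p_1$ and $p_2$.
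\end{proof}

\noindent{\it Proof of Theorem \ref{the3}.}
For a unit vector $z$, the three numbers $l_jn_j\cdot z$ sum to zero, so their positive parts sum to at most $\max l_j$. Also $2|T|/\max l_j\ge d$, since the shortest altitude of $T$ joins a vertex to the opposite edge. Hence $\|\omega\|\le d^{-1}\int_0^1|\omega'|$ for absolutely continuous $\omega$.

Schilder's theorem \cite[Theorem 5.2.3]{DZ} states that, for a uniformly closed set $\mathcal F$ of paths,
\[
\limsup_{t\downarrow0}\,t\log\mathbb P(t^{1/2}\omega\in\mathcal F)\le-\inf_{\mathcal F}\frac14\int_0^1|\omega'|^2.
\]
For $\mathcal F=\{\|\omega\|\ge1\}$ the infimum is at least $d^2/4$. In particular $\|\omega\|$ has all moments. Lemma \ref{lem6}, H\"older's inequality and the uniqueness of the coefficients in \eqref{series} give
\begin{equation}\label{rough}
\mathcal R(t):=G(t)-\beta_0-\beta_1t^{1/2}-\beta_2t=O(e^{-g/t})\quad\text{for every }g<d^2/4.
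\end{equation}

By the spectral theorem, $G(t)=\int e^{-t\xi^2}\mu(d\xi)$ for a finite positive measure $\mu$ on $[0,\infty)$. We pass to the wave equation in the usual way (see \cite{CGT}). Put
\[
\mathcal W(s)=\int\cos(s\xi)\,\mu(d\xi),\qquad\mathcal E(s)=\mathcal W(s)-\beta_0-\tfrac12\pi^{1/2}\beta_1s-\tfrac12\beta_2s^2.
\]
Then
\begin{equation}\label{wave}
\mathcal R(t)=(\pi t)^{-1/2}\int_0^\infty ds\,e^{-s^2/(4t)}\mathcal E(s).
\end{equation}
Let $0<d'<d$. The entire function $z\mapsto\int_0^{d'}ds\,e^{z(d'^2-s^2)}\mathcal E(s)$ has exponential type and is bounded for $\Re z\le0$. By \eqref{rough} and \eqref{wave} it is bounded for $z>0$. By the Phragm\'en--Lindel\"of and Liouville theorems it is constant, and it tends to $0$ as $z\to-\infty$. Hence $\mathcal E=0$ on $[0,d]$.

Since $\mu$ is positive,
\[
|\mathcal W(d+s)-2\mathcal W(d)+\mathcal W(d-s)|\le2\int(1-\cos(s\xi))\,\mu(d\xi)=2(\mathcal W(0)-\mathcal W(s)).
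\]
For $0\le s\le d$, the function $\mathcal E$ vanishes at $0$, $s$, $d-s$ and $d$. Therefore
\[
|\mathcal E(d+s)|\le\pi^{1/2}|\beta_1|s+Cs^2.
\]
As $\mathcal W$ is bounded, this holds for all $s\ge0$ with a larger $C$. By \eqref{wave},
\[
|\mathcal R(t)|\le\frac{e^{-d^2/(4t)}}{(\pi t)^{1/2}}\int_0^\infty ds\,\big(\pi^{1/2}|\beta_1|s+Cs^2\big)e^{-sd/(2t)}=\Big(\frac{4|\beta_1|}{d^2}+O(t)\Big)t^{3/2}e^{-d^2/(4t)},
\]
which is \eqref{sharp}.

The Dirichlet heat content of an interval of length $d$ has Laplace transform $d/z-2z^{-3/2}\tanh(z^{1/2}d/2)$. Expanding in exponentials and inverting, we find that it equals
\[
d-4(t/\pi)^{1/2}+\big(16\pi^{-1/2}d^{-2}+o(1)\big)t^{3/2}e^{-d^2/(4t)}.
\]
For the Dirichlet square of side $d$, $G(t)$ is the square of this expression. So $\mathcal R(t)\sim32\pi^{-1/2}d^{-1}t^{3/2}e^{-d^2/(4t)}$, in agreement with the right-hand side of \eqref{sharp}.
\hspace*{\fill}$\square$

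\end{document}
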